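\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
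\numberwithin{equation}{section}

\begin{document}
\title[Universal norms and the Heegner point main conjecture]{Universal norms and the Heegner point main conjecture in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burungale, Castella and Kim on Perrin-Riou's Heegner point main conjecture in analytic rank one. Like theirs, it starts from Howard's divisibility and from the formula of Kolyvagin and W.~Zhang for the index of the Heegner point. We connect the two by a direct count in Galois cohomology, with no $p$-adic $L$-function, explicit reciprocity law or Selmer complex. The prime $p$ may be anomalous, and it need not split in the imaginary quadratic field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an elliptic curve $E/\Q$ of conductor $N$, a prime $p>3$ of good ordinary reduction, and an imaginary quadratic field $K$ whose discriminant $D_K$ is prime to $Np$. Write $N=N^+N^-$, where the prime factors of $N^+$ split in $K$ and those of $N^-$ are inert. We always make the following assumption.

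\begin{assu}[Generalized Heegner hypothesis]\label{assu:heeg}
The integer $N^-$ is square-free and has an even number of prime factors.
\end{assu}

Let $K_\infty=\bigcup_n K_n$ be the anticyclotomic $\Z_p$-extension of $K$. Put $\Gamma=\mathrm{Gal}(K_\infty/K)$ and $\Lambda=\Z_p[[\Gamma]]$, and let $\iota$ be the involution of $\Lambda$ that inverts the elements of $\Gamma$. The Tate module $T=T_pE$ and the group $A=E[p^\infty]$ have $\Lambda$-adic deformations $\bT$ and $\bA$. Their Greenberg Selmer groups, defined in Section~\ref{sec:sel}, give two finitely generated $\Lambda$-modules
\[
S=\Sel_\Gr(K,\bT),\qquad X=\Sel_\Gr(K,\bA)^\vee,
\]
where $\vee$ denotes the Pontryagin dual. Assumption~\ref{assu:heeg} provides a Heegner point $y_K\in E(K)$ and a $\Lambda$-adic Heegner class $\kappa_1^\infty\in S$. We adopt the conventions of \cite{BCK18}: we take $\mathcal{O}_K^\times=\{\pm1\}$, and normalize the parametrization of $E$ so that no Manin constant intervenes (see Section~\ref{sec:heeg}). The main conjecture of \cite{PR87,How04b} then reads as follows.

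\begin{conj}[Perrin-Riou, Howard]\label{conj:main}
Both $S$ and $X$ have $\Lambda$-rank one, and some torsion $\Lambda$-module $M_\infty$ satisfies:
\begin{enumerate}
\item $\chr(M_\infty)=\chr(M_\infty)^\iota$;
\item $X$ is pseudo-isomorphic to $\Lambda\oplus M_\infty\oplus M_\infty$;
\item $\chr(M_\infty)=\chr(S/\Lambda\kappa_1^\infty)$.
\end{enumerate}
\end{conj}

\subsection{Main result}

The ramification hypothesis is the variant of W.~Zhang's condition \cite{Zha14} that appears in \cite{BCK18}.

\begin{assu}[Condition $\heartsuit$]\label{assu:heart}
\hfill
\begin{enumerate}
\item $E[p]$ is ramified at every prime $\ell\Vert N^+$.
\item $E[p]$ is ramified at every prime $\ell\mid N^-$.
\item If $N$ is not square-free, then $N^->1$ or at least two primes divide $N^+$ exactly.
\item $E(\Q_\ell)[p]=0$ whenever $\ell^2\mid N^+$.
\end{enumerate}
\end{assu}

\begin{thm}\label{thm:main}
Let Assumptions~\ref{assu:heeg} and~\ref{assu:heart} hold. If $G_K\to\mathrm{Aut}(E[p])$ is surjective and $\ord_{s=1}L(E/K,s)=1$, then Conjecture~\ref{conj:main} is true.
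\end{thm}

For $p$ split in $K$, this is the main theorem of Burungale--Castella--Kim \cite[Thm.~1.6]{BCK18}. The purpose of this note is to give a simpler proof, in which the splitting of $p$ plays no role.

\subsection{Outline of the proof}

Let $f$ and $h$ generate the characteristic ideals of $X_\tors$ and $S/\Lambda\kappa_1^\infty$, and write $g\mapsto g(0)$ for the augmentation $\Lambda\to\Z_p$. Howard \cite{How04a,How04b} proved parts (1) and (2) of the conjecture and the divisibility $f\mid h^2$. The work of Kolyvagin and W.~Zhang gives, over $K$ itself, the formula
\begin{equation}\label{eq:index}
\#\Sha(E/K)[p^\infty]=[E(K)\otimes\Z_p:\Z_p\,y_K]^2 .
\end{equation}
From \cite{BCK18} we keep these two inputs, and the idea (see \cite[Lem.~3.2]{SU14}) that a divisibility in $\Lambda$ is an equality once it is sharp at the trivial character. The problem is therefore to compare $f(0)$ with $h(0)^2$.

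In \cite{BCK18} the comparison goes through a second main conjecture, for the $p$-adic $L$-function of Bertolini--Darmon--Prasanna \cite{BDP13}. This requires the construction and nonvanishing of that function, the explicit reciprocity law of \cite{CH18}, the equivalence of the two conjectures, the control theorem of \cite{JSW17}, and the $p$-adic Waldspurger formula.

Later proofs allow any analytic rank, under other hypotheses and with further machinery. Zanarella \cite{Zan19} refines Howard's theory of Kolyvagin systems, and \cite{BCK21} uses bipartite Euler systems; both exclude anomalous primes. The proof in \cite{BCS25} proceeds by base change from other main conjectures. Closest to this note is the work of Castella--Sano \cite{CS26}, which also avoids $p$-adic $L$-functions. For $N^-=1$, they show that the main conjecture is equivalent to the refined Kolyvagin conjecture, by specializing determinants of Selmer complexes and Kolyvagin systems at characters near the trivial one. Sano \cite{San23} had earlier used Selmer complexes to descend from the main conjecture to a leading term formula at the trivial character. Inequality \eqref{eq:lower} below is an elementary, one-sided counterpart of these descent computations.

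We estimate $f(0)$ directly. The obstacle is that $X$ is not torsion. The quotient $X/X_\tors$ need not be free, and $X$ may have finite submodules; each of these enlarges the torsion of the coinvariants $X_\Gamma$ without affecting $f$. Our observation is that both errors are controlled by a single generator of $S$, and each costs at most one factor of
\[
u=[E(K)\otimes\Z_p:\text{image of }S],
\]
the index of the universal norms. Put $d=\prod_{v\mid p}\#\widetilde E(k_v)[p^\infty]$, where $k_v$ is the residue field of $K$ at $v$ and $\widetilde E$ is the reduction of $E$. We prove that
\begin{equation}\label{eq:lower}
u^2\cdot\#\bigl(\Z_p/f(0)\bigr)\;\geqslant\; d^2\cdot\#\Sha(E/K)[p^\infty].
\end{equation}
On the other hand, the norm relations for Heegner points give
\begin{equation}\label{eq:h}
u\cdot\#\bigl(\Z_p/h(0)\bigr)=d\cdot[E(K)\otimes\Z_p:\Z_p\,y_K].
\end{equation}
When these are combined with \eqref{eq:index}, both $u$ and $d$ cancel, leaving $\ord_pf(0)\geqslant2\ord_ph(0)$. In particular $u$ never has to be computed. The proof of \eqref{eq:lower} uses local and global duality and the snake lemma.

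\begin{rem}
The techniques behind \eqref{eq:lower} are classical. Lemma~\ref{lem:local} goes back to Mazur \cite{Maz72}. The count in Proposition~\ref{prop:count} is modelled on Greenberg's computation of the Euler characteristic in the cotorsion case \cite[\S4]{Gre99}. That elements of $S$ define linear forms on $X$ is due to Perrin-Riou \cite{PR87}, and the link between universal norms and finite submodules of $X$ appears in Bertolini's work \cite{Ber01}. For the case where $y_K$ is not divisible by $p$, see also Matar--Nekov\'a\v{r} \cite{MN19}.
\end{rem}

\section{Selmer structures}\label{sec:sel}

From now on Assumption~\ref{assu:heart} is in force. Choose a topological generator $\gamma$ of $\Gamma$ and put $t=\gamma-1$, so that $M^\Gamma=M[t]$ and $M_\Gamma=M/tM$ for a $\Lambda$-module $M$. We let $\Lambda$ act on $M^\vee$ by $(gx)(m)=x(gm)$. The opposite convention twists $X$ by $\iota$, which does not affect Conjecture~\ref{conj:main}.

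Let $\Sigma$ be the set of primes of $K$ dividing $Np$, and $G$ the Galois group of the maximal extension of $K$ unramified outside $\Sigma$. Set
\[
\bT=\varprojlim_n\mathrm{Ind}_{K_n/K}T\simeq T\otimes_{\Z_p}\Lambda,\qquad
\bA=\varinjlim_n\mathrm{Ind}_{K_n/K}A\simeq\bT\otimes_\Lambda\Lambda^\vee .
\]
Here $G$ acts diagonally on $T\otimes\Lambda$, through $\Gamma$ on the second factor, and it acts on $\bT\otimes_\Lambda\Lambda^\vee$ through $\bT$. There are exact sequences
\begin{equation}\label{eq:t}
0\to\bT\xrightarrow{\;t\;}\bT\xrightarrow{\;\pr\;}T\to0,\qquad
0\to A\xrightarrow{\;i\;}\bA\xrightarrow{\;t\;}\bA\to0 .
\end{equation}

For $v\mid p$, let $T^-=T_p\widetilde E$ and $A^-=\widetilde E[p^\infty]$ be the unramified quotients of $T$ and $A$ given by reduction at $v$, and let $T^+$ and $A^+$ be the kernels. Define $\bT^\pm$ and $\bA^\pm$ from these as above; the sequences \eqref{eq:t} hold for them too. We have
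\[
\rH^0(K_v,T^-)=0,\qquad d_v:=\#\rH^0(K_v,A^-)=\#\widetilde E(k_v)[p^\infty],\qquad d=\prod_{v\mid p}d_v .
\]
The Weil pairing induces perfect pairings $T\times A\to\mu_{p^\infty}$ and $\bT\times\bA\to\mu_{p^\infty}$. Under these, $\pr$ is adjoint to $i$, and the plus submodules are exact annihilators of each other. We write $\langle\ ,\ \rangle_v$ for the resulting local Tate pairings.

For $M=\bT$ or $\bA$, the group $\Sel_\Gr(K,M)$ consists of the classes in $\rH^1(G,M)$ that vanish in $\rH^1(K_v,M^-)$ for all $v\mid p$ and are unramified at all $v\mid N$.

\begin{lem}\label{lem:bad}
For $v\mid N$ we have $\rH^1_{\mathrm{ur}}(K_v,\bA)=0$ and $\rH^1_{\mathrm{ur}}(K_v,\bT)=\rH^1(K_v,\bT)$.
\end{lem}

\begin{proof}
Let $I_v$ be the inertia group, and note that $K_\infty/\Q$ is unramified at the primes dividing $N$. If the reduction at $v$ is additive, then $A^{I_v}=0$ because $p>3$, and so $\bA^{I_v}=0$. If it is multiplicative, Tate's uniformization shows that $I_v$ acts on $T$ by upper unipotent matrices, and this action is nontrivial modulo $p$ by Assumption~\ref{assu:heart}. Hence $\bA^{I_v}\simeq\Lambda^\vee$, with Frobenius acting as $\pm\#k_v\cdot\gamma_v$ for some $\gamma_v\in\Gamma$. The element $\pm\#k_v\cdot\gamma_v-1$ of $\Lambda$ is nonzero, so it acts surjectively on $\Lambda^\vee$.

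In both cases $\rH^1_{\mathrm{ur}}(K_v,\bA)=\bA^{I_v}/(\mathrm{Frob}_v-1)\bA^{I_v}=0$. The second assertion follows, since the two unramified subgroups are exact annihilators under local duality.
\end{proof}

Thus $S$ is cut out by the conditions at $p$ alone. Moreover $\Sel_\infty:=\Sel_\Gr(K,\bA)$ and $\Sel_0:=\Sel_{p^\infty}(E/K)$ are the kernels of the localization maps
\begin{align*}
\lambda_\infty&:\rH^1(G,\bA)\longrightarrow P_\infty:=\bigoplus_{v\mid p}\rH^1(K_v,\bA^-)\oplus\bigoplus_{v\mid N}\rH^1(K_v,\bA),\\
\lambda_0&:\rH^1(G,A)\longrightarrow P_0:=\bigoplus_{v\in\Sigma}\frac{\rH^1(K_v,A)}{E(K_v)\otimes\Q_p/\Z_p}.
\end{align*}
View $E_v:=\varprojlim_mE(K_v)/p^m$ inside $\rH^1(K_v,T)$ by the Kummer map. By Tate's duality theorem \cite[Cor.~I.3.4]{Mil06}, it is the exact annihilator of $E(K_v)\otimes\Q_p/\Z_p$. The $v$-component of $P_0$ is therefore $E_v^\vee$.

\begin{lem}\label{lem:local}
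\hfill
\begin{enumerate}
\item We have $\rH^1(K_v,T)=E_v$ for $v\mid N$, and $\rH^1(K_v,T^+)\subset E_v$ for $v\mid p$.
\item The inclusion $i$ induces a surjection $r:P_0\to P_\infty^\Gamma$, whose kernel is finite of order at least $d^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v\mid N$. Then $E(K_v)\otimes\Q_p/\Z_p=0$ and $E_v$ is finite. So $\rH^1(K_v,T)=E_v$, and $\rH^1(K_v,A)$ is finite. By \eqref{eq:t}, the latter group maps onto $\rH^1(K_v,\bA)^\Gamma$.

Let $v\mid p$. We claim that the natural maps
\[
\frac{\rH^1(K_v,A)}{E(K_v)\otimes\Q_p/\Z_p}\xrightarrow{\;a\;}\rH^1(K_v,A^-)\xrightarrow{\;b\;}\rH^1(K_v,\bA^-)^\Gamma
\]
are both surjective with kernel of order $d_v$.

Kummer maps commute with reduction and $\widetilde E(k_v)\otimes\Q_p/\Z_p=0$, so $a$ is well defined. Its dual is a map $\rH^1(K_v,T^+)\to E_v$, which is injective because $\rH^0(K_v,T^-)=0$. This proves (1). The cokernel of the dual map is the image of $E_v$ in $\rH^1(K_v,T^-)$. Since $E(K_v)$ surjects onto $\widetilde E(k_v)$, this is the Kummer image of $\widetilde E(k_v)\otimes\Z_p$, which has order $d_v$. The claim for $a$ follows.

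By \eqref{eq:t}, the map $b$ is surjective with kernel $B_\Gamma$, where $B=\rH^0(K_v,\bA^-)$. Some prime above $p$ ramifies in $K_\infty/K$, hence all do, as $K_\infty/\Q$ is Galois. So there are finitely many primes $w$ of $K_\infty$ above $v$, each with finite residue field $k_w$. By Shapiro's lemma, $B=\bigoplus_w\widetilde E(k_w)[p^\infty]$ is finite. Therefore $\#B_\Gamma=\#B^\Gamma=\#\rH^0(K_v,A^-)=d_v$.
\end{proof}

\section{Heegner points}\label{sec:heeg}

In this section we assume the hypotheses of Theorem~\ref{thm:main}. We compute the bottom layer of $\kappa_1^\infty$, and state the two results that are taken from the literature.

Let $J$ be the Jacobian of the Shimura curve of discriminant $N^-$ and level $N^+$. Choose a homomorphism $J\to E$ that is surjective on $p$-adic Tate modules; for $N^-=1$ this means that the Manin constant is prime to $p$. Map the curve to $J$ by the correspondence $T_q-q-1$, for a prime $q\nmid Np$ with $a_q\not\equiv q+1\pmod p$. Both choices are possible because $E[p]$ is irreducible, and they affect what follows only by $p$-adic units.

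We obtain Heegner points $y_n\in E(K[p^n])$ over the ring class fields of conductor $p^n$, and $y_K=\Tr_{K[1]/K}y_0$. Let $\epsilon=1$ if $p$ splits in $K$ and $\epsilon=-1$ otherwise, so that $[K[p]:K[1]]=p-\epsilon$. The norm relations \cite[\S\S1.2--1.3]{How04b} give
\begin{align*}
\Tr_{K[p^{n+1}]/K[p^n]}\,y_{n+1}&=a_py_n-y_{n-1}\qquad(n\geqslant1),\\
\Tr_{K[p]/K}\,y_1&=(a_p-1-\epsilon)\,y_K .
\end{align*}
Let $\alpha\in\Z_p^\times$ be the unit root of $x^2-a_px+p$. By the first relation, the elements
\[
z_n=\alpha^{-n}(y_n-\alpha^{-1}y_{n-1})\in E(K[p^n])\otimes\Z_p\qquad(n\geqslant1)
\]
are compatible under traces. The Kummer images of their traces to the layers of $K_\infty$ form the class $\kappa_1^\infty\in S$. Howard's normalization \cite[\S2.3]{How04a} generates the same $\Lambda$-module; see \cite[\S4.1]{CGLS22}.

\begin{lem}\label{lem:bottom}
We have $\pr(\kappa_1^\infty)\in\Z_p^\times\cdot d\,y_K$.
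\end{lem}

\begin{proof}
Since $a_p=\alpha+p/\alpha$, the class $\pr(\kappa_1^\infty)=\Tr_{K[p]/K}z_1$ equals
\[
\alpha^{-1}\bigl(a_p-1-\epsilon-\alpha^{-1}(p-\epsilon)\bigr)y_K=(1-\alpha^{-1})(1-\epsilon\alpha^{-1})\,y_K .
\]
The Frobenius of $\mathbf{F}_p$ acts on $A^-\simeq\Q_p/\Z_p$ by $\alpha$. Hence, up to a unit, $d$ equals $(\alpha-1)^2$ if $\epsilon=1$ and $\alpha^2-1$ if $\epsilon=-1$.
\end{proof}

\begin{thm}[Gross--Zagier, Kolyvagin, W.~Zhang]\label{thm:zhang}
Under the hypotheses of Theorem~\ref{thm:main}, the point $y_K$ has infinite order, $E(K)$ has rank one, $\Sha(E/K)[p^\infty]$ is finite, and \eqref{eq:index} holds.
\end{thm}

\begin{proof}
The first three assertions come from the Gross--Zagier formula \cite{GZ86,YZZ13} and Kolyvagin's theorem. Formula \eqref{eq:index} is obtained in the proof of \cite[Thm.~10.2]{Zha14}, from \cite[Thm.~9.3]{Zha14} and Kolyvagin's structure theorem \cite{Kol91}.
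\end{proof}

In particular $\pr(\kappa_1^\infty)$ has infinite order. This supplies the nonvanishing needed for the next theorem, so we make no use of the theorem of Cornut and Vatsal.

\begin{thm}[Howard]\label{thm:howard}
Under the hypotheses of Theorem~\ref{thm:main}, the $\Lambda$-module $S$ is torsion-free of rank one. There is a torsion $\Lambda$-module $M_\infty$ that satisfies parts \textup{(1)} and \textup{(2)} of Conjecture~\ref{conj:main}, and $\chr(M_\infty)$ divides $\chr(S/\Lambda\kappa_1^\infty)$.
\end{thm}

\begin{proof}
See \cite[Thm.~B]{How04a} for $N^-=1$ and \cite[Thm.~B and \S3.4]{How04b} in general, together with the following remark.
\end{proof}

\begin{rem}
We have quoted Howard's theorem in the form in which it is used in \cite{BCK18,Zan19}. The original statements are narrower in two respects, neither of which matters elsewhere in this note.

First, they assume that $p$ does not divide the class number of $K$. The changes needed without this assumption are given in \cite[\S4.1]{CGLS22}.

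Second, for $N^->1$ they leave out the prime $p\Lambda$, because in \cite[Lem.~3.4.1]{How04b} the derived classes in $\rH^1(K,\bT/p^m\bT)$ are multiplied by a power of $p$ to meet the local conditions. As recorded in \cite[\S1.1]{Zan19}, this factor can be dropped. Indeed, away from $N$ the verification of \cite[\S2.3]{How04a} applies unchanged. At $v\mid N$, a derived class lifts to $\bT$ over an unramified extension of $K_v$, so it is unramified by the proof of Lemma~\ref{lem:bad} applied over that extension. It then lifts to $\rH^1(K_v,\bT)$, as required, since the description of inertia in that proof shows that $\bT^{I_v}$ surjects onto $(\bT/p^m\bT)^{I_v}$.

The integral divisibility is also stated in \cite[Thm.~9.26]{BSTW24}. For odd $D_K$, with any $N^-$ and any class number, it is derived from \cite[Thm.~3.2.3]{How06} in \cite[\S3]{BCK21}.
\end{rem}

\section{Descent to the trivial character}\label{sec:descent}

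This section and the next use neither Theorem~\ref{thm:howard} nor \eqref{eq:index}. Beyond the setting of Section~\ref{sec:sel}, we assume only that
\begin{equation}\label{eq:hyp}
E(K)[p]=0,\quad \mathrm{rank}_\Z E(K)=1,\quad \#\Sha(E/K)[p^\infty]<\infty,\quad \pr(S)\neq0 .
\end{equation}
The compact Selmer group, which consists of the classes in $\rH^1(G,T)$ lying in $E_v$ for every $v\in\Sigma$, is then
\[
S_0:=E(K)\otimes\Z_p\simeq\Z_p .
\]

\begin{lem}\label{lem:cyclic}
The map $\pr$ induces an injection $S_\Gamma\hookrightarrow S_0$. In particular $S$ is a cyclic $\Lambda$-module.
\end{lem}

\begin{proof}
Lemma~\ref{lem:local}(1) shows that $\pr(S)\subset S_0$. Suppose $x\in S$ and $\pr(x)=0$. By \eqref{eq:t}, $x=tx'$ for some $x'\in\rH^1(G,\bT)$. For $v\mid p$, multiplication by $t$ is injective on $\rH^1(K_v,\bT^-)$, since $\rH^0(K_v,T^-)=0$. So $x'$ vanishes in that group, and $x'\in S$ by Lemma~\ref{lem:bad}. The last assertion follows from Nakayama's lemma.
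\end{proof}

Fix a generator $s$ of $S$, and put $s_0=\pr(s)\neq0$ and $u=[S_0:\Z_ps_0]$. We shall use $s$ twice. The first use is to bound $X^\Gamma$.

\begin{prop}\label{prop:count}
The map $\Sel_0\to\Sel_\infty^\Gamma$ is injective with finite cokernel $C$. The group $X^\Gamma$ is finite, and
\[
d^2\cdot\#X^\Gamma\leqslant u\cdot\#C .
\]
\end{prop}

\begin{proof}
Put $H_0=\rH^1(G,A)$ and $H_\infty=\rH^1(G,\bA)$. Global duality over $K$ gives the Cassels--Poitou--Tate exact sequence \cite[Ch.~1]{CoSu00}
\[
H_0\xrightarrow{\;\lambda_0\;}P_0\xrightarrow{\;\delta\;}S_0^\vee\longrightarrow\rH^2(G,A)\longrightarrow\bigoplus_{v\in\Sigma}\rH^2(K_v,A),
\]
where $\delta$ is dual to the localization map $S_0\to\bigoplus_vE_v$. That map is injective, because $S_0$ is generated by a point of infinite order, and such a point has infinite order in $E_v$ for $v\mid p$. So $\delta$ is surjective. Each $\rH^2(K_v,A)$ vanishes, being dual to $\rH^0(K_v,T)$. Hence $\rH^2(G,A)=0$.

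The discrete module $\rH^0(G,\bA)$ is zero, since its $\Gamma$-invariants are $E(K)[p^\infty]=0$. The cohomology sequence of \eqref{eq:t} now gives $H_0\simeq H_\infty^\Gamma$ and $(H_\infty)_\Gamma=0$. Let $L\subset P_\infty$ be the image of $\lambda_\infty$. The snake lemma for $t$ acting on $0\to\Sel_\infty\to H_\infty\to L\to0$ yields
\[
0\longrightarrow\Sel_\infty^\Gamma\longrightarrow H_0\xrightarrow{\;r\lambda_0\;}L^\Gamma\longrightarrow(\Sel_\infty)_\Gamma\longrightarrow0 .
\]
Put $W=r^{-1}(L^\Gamma)\subset P_0$. Then $r\lambda_0$ factors as $H_0\to W\to L^\Gamma$, and the second arrow is surjective by Lemma~\ref{lem:local}(2). The kernel--cokernel sequence of this composition is
\begin{equation}\label{eq:five}
0\to\Sel_0\to\Sel_\infty^\Gamma\to\ker r\to W/\lambda_0(H_0)\to(\Sel_\infty)_\Gamma\to0 .
\end{equation}

We claim that $W/\lambda_0(H_0)\simeq\delta(W)$ has order at most $u$. Let $w\in W$ be represented by classes $w_v\in\rH^1(K_v,A)$, and choose $c\in H_\infty$ with $\lambda_\infty(c)=r(w)$. The difference $c_v-i(w_v)$ is zero for $v\mid N$. For $v\mid p$ it comes from $\rH^1(K_v,\bA^+)$, so it is orthogonal to $s_v$, which comes from $\rH^1(K_v,\bT^+)$. Therefore
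\[
\delta(w)(s_0)=\sum_{v\in\Sigma}\langle s_{0,v},w_v\rangle_v=\sum_{v\in\Sigma}\langle s_v,i(w_v)\rangle_v=\sum_{v\in\Sigma}\langle s_v,c_v\rangle_v=0,
\]
because the local invariants of $s\cup c\in\rH^2(G,\mu_{p^\infty})$ sum to zero. Thus $\delta(W)\subset(S_0/\Z_ps_0)^\vee$, which proves the claim.

The group $(\Sel_\infty)_\Gamma$ is dual to $X^\Gamma$. So \eqref{eq:five} shows that $C$ and $X^\Gamma$ are finite, and that
\[
\#\ker r\cdot\#X^\Gamma=\#C\cdot\#\delta(W)\leqslant\#C\cdot u .
\]
Finally, $\#\ker r\geqslant d^2$ by Lemma~\ref{lem:local}(2).
\end{proof}

The second use of $s$ is to produce a linear form on $X$.

\begin{lem}\label{lem:form}
There is a $\Lambda$-linear map $\phi:X\to\Lambda$ such that the induced map $\phi_\Gamma:X_\Gamma\to\Z_p$ satisfies
\[
\#\ker\phi_\Gamma=\#\Sha(E/K)[p^\infty]\cdot\#C,\qquad\#\coker\phi_\Gamma=u .
\]
\end{lem}

\begin{proof}
Each $x\in\Lambda^\vee$ defines a continuous $G$-equivariant map $\bT\to\bA$, $m\mapsto m\otimes x$. It carries $\bT^+$ into $\bA^+$ at every $v\mid p$, and hence $S$ into $\Sel_\infty$. We get a $\Lambda$-linear map
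\[
\psi:\Lambda^\vee\longrightarrow\Sel_\infty,\qquad x\longmapsto s\otimes x .
\]
On $(\Lambda^\vee)^\Gamma=\Q_p/\Z_p$ it is the composite
\[
\Q_p/\Z_p\xrightarrow{\;x\mapsto s_0\otimes x\;}E(K)\otimes\Q_p/\Z_p\subset\Sel_0\subset\Sel_\infty^\Gamma .
\]
The first arrow is surjective with kernel of order $u$. The two inclusions have cokernels $\Sha(E/K)[p^\infty]$ and $C$. Take $\phi$ to be the dual of $\psi$.
\end{proof}

\section{An Euler characteristic lemma}

We recall a standard fact (see \cite[Lem.~4.2]{Gre99}). Let $Y$ be a finitely generated $\Lambda$-module with $Y_\Gamma$ finite. Then $Y$ is torsion, $Y^\Gamma$ is finite, and a generator $f_Y$ of $\chr(Y)$ satisfies $f_Y(0)\neq0$ and
\begin{equation}\label{eq:euler}
\#Y_\Gamma=\#Y^\Gamma\cdot\#\bigl(\Z_p/f_Y(0)\bigr).
\end{equation}
For modules of rank one it has the following substitute.

\begin{lem}\label{lem:euler}
Let $M$ be a finitely generated $\Lambda$-module, and let $\phi:M\to\Lambda$ be a linear map such that $\phi_\Gamma$ has finite kernel and cokernel. Then a generator $f$ of $\chr(M_\tors)$ satisfies $f(0)\neq0$ and
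\[
\#\ker\phi_\Gamma\leqslant\#\bigl(\Z_p/f(0)\bigr)\cdot\#M^\Gamma\cdot\#\coker\phi_\Gamma .
\]
\end{lem}

\begin{proof}
Let $Y$, $\mathfrak a$ and $Q$ be the kernel, image and cokernel of $\phi$. Since $\mathfrak a^\Gamma=\Lambda^\Gamma=0$, the snake lemma gives $Y^\Gamma=M^\Gamma$ and exact sequences
\[
0\to Y_\Gamma\to M_\Gamma\to\mathfrak a_\Gamma\to0,\qquad
0\to Q^\Gamma\to\mathfrak a_\Gamma\to\Z_p\to Q_\Gamma\to0 .
\]
Thus $\coker\phi_\Gamma=Q_\Gamma$ and $\#\ker\phi_\Gamma=\#Y_\Gamma\cdot\#Q^\Gamma$. In particular \eqref{eq:euler} applies to both $Y$ and $Q$. As $Y$ is torsion and $\mathfrak a$ is torsion-free, $Y=M_\tors$. Hence $\#Y_\Gamma=\#M^\Gamma\cdot\#(\Z_p/f(0))$, while $\#Q^\Gamma\leqslant\#Q_\Gamma$.
\end{proof}

\begin{cor}\label{cor:lower}
Assume \eqref{eq:hyp}, and let $f$ generate $\chr(X_\tors)$. Then $f(0)\neq0$ and \eqref{eq:lower} holds.
\end{cor}

\begin{proof}
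Apply Lemma~\ref{lem:euler} to the map of Lemma~\ref{lem:form}, and then use Proposition~\ref{prop:count}:
\[
\#\Sha(E/K)[p^\infty]\cdot\#C\leqslant\#\bigl(\Z_p/f(0)\bigr)\cdot\#X^\Gamma\cdot u\leqslant\#\bigl(\Z_p/f(0)\bigr)\cdot\frac{u^2}{d^2}\cdot\#C .
\]
Now cancel $\#C$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:howard}, only part (3) of Conjecture~\ref{conj:main} remains to be proved. The surjectivity hypothesis gives $E(K)[p]=0$, and the other conditions in \eqref{eq:hyp} follow from Theorem~\ref{thm:zhang} and Lemma~\ref{lem:bottom}.

By Lemma~\ref{lem:cyclic} we have $S=\Lambda s$, and this module is free because it has rank one. Write $\kappa_1^\infty=hs$, so that $\chr(S/\Lambda\kappa_1^\infty)=(h)$. Let $f$ generate $\chr(X_\tors)=\chr(M_\infty)^2$. Theorem~\ref{thm:howard} gives
\[
h^2=fg\quad\text{for some }g\in\Lambda .
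\]

By Lemma~\ref{lem:bottom}, the element $h(0)s_0=\pr(\kappa_1^\infty)$ is a unit multiple of $d\,y_K$. So $h(0)\neq0$, and taking indices in $S_0$ gives \eqref{eq:h}. Square this identity, and apply first \eqref{eq:index} and then Corollary~\ref{cor:lower}:
\[
u^2\cdot\#\bigl(\Z_p/h(0)^2\bigr)=d^2\cdot\#\Sha(E/K)[p^\infty]\leqslant u^2\cdot\#\bigl(\Z_p/f(0)\bigr).
\]
Since $h(0)^2=f(0)g(0)$, this forces $g(0)\in\Z_p^\times$. The ring $\Lambda$ is local, so $g$ is a unit and $\chr(M_\infty)^2=(h)^2$. By unique factorization in $\Lambda$, we conclude that $\chr(M_\infty)=\chr(S/\Lambda\kappa_1^\infty)$.
\end{proof}

\end{document}
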